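\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand\rr{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Amplitude blow-up for the $p$-system]{Finite time amplitude blow-up for the $p$-system with a softening bilinear stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that entropy solutions of one-dimensional nonlinear elasticity with a uniformly convex stored energy can become unbounded in finite time. For a softening bilinear stress with a small ratio of moduli, we construct an exact piecewise constant solution with compactly supported $BV$ data whose velocity blows up at a logarithmic rate. All of its discontinuities satisfy the Liu--Wendroff condition.
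\end{abstract}
\maketitle

\section{Introduction}

We study the size of entropy solutions to the equations of one-dimensional nonlinear elasticity, or the $p$-system,
\begin{equation}\label{eq}
v_t-w_x=0,\qquad w_t-\sigma(v)_x=0\qquad\text{in}\quad (0,T)\times\rr,
\end{equation}
with initial data of bounded variation. Here $v$ is the strain, $w$ is the velocity, and the derivative of the stress $\sigma$ lies between two positive constants. Thus the system is uniformly strictly hyperbolic, and the mechanical energy is a uniformly convex entropy. The question is whether bounded data produce a bounded solution.

System \eqref{eq} describes longitudinal motions of elastic bars, shearing motions of slabs, and isentropic flows in Lagrangian coordinates \cite{Dbook}. For large data, what is known depends on the shape of $\sigma$. For hardening materials, that is, when $v\sigma''(v)>0$ for $v\ne0$, the level curves of the Riemann invariants enclose bounded convex invariant regions \cite{CCS,Hoff}. In \cite{DiPerna}, the resulting $L_\infty$ bound was combined with compensated compactness to obtain global entropy solutions. For softening materials, where the sign is reversed, these regions are not convex. In \cite{D87}, by constructing entropies of polynomial growth, Dafermos obtained $L_q$ bounds with finite $q$ in this case. Existence theories which avoid $L_\infty$ bounds were developed in \cite{Lin,Shearer}. To our knowledge, it has remained open whether the amplitude of a solution can actually blow up.

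Blow-up of the amplitude is known for certain systems of three equations \cite{Young,Jenssen,BJ}. As pointed out in \cite[Section 4]{Bressan}, the system in \cite{Jenssen} has no strictly convex entropy. For the $p$-system, the closest results are those of Bressan, Chen, Zhang, and Zhu \cite{BCZ1,BCZZ,BCZ2}. For convex pressure laws, they constructed front tracking approximations whose total variation becomes unbounded, in \cite{BCZ2} in finite time. In those examples the wave speeds are approximate, and the growth is that of the total variation.

In this paper, we prove that the amplitude of an exact solution to \eqref{eq} can blow up. We take the simplest softening law, the bilinear one:
\begin{equation}\label{law}
\sigma(v)=\begin{cases} v&\text{when}\quad |v|\le1,\\
\big(1+c^2(|v|-1)\big)\sgn v&\text{when}\quad |v|\ge1.\end{cases}
\end{equation}
Our main theorem states that for every $c\in(0,1/40]$, there are compactly supported $BV$ data, with strain in the linear range $(-1,1)$, and a piecewise constant solution on $[0,T)$ such that $v$ stays bounded and
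$$
w(t,x)=K\log\frac{1}{T-t+|x|}+O(1)\quad\text{near}\quad (T,0),
$$
where $K>0$. We also show that no bound for the amplitude in terms of the total variation of the data holds, even for data with finitely many jumps. The energy inequality alone is too weak to select solutions of \eqref{eq}; see, for instance, \cite{Krupa}. We therefore require each discontinuity to satisfy the stronger condition of Wendroff \cite{Wendroff} and Liu \cite{Liu}. We stress that \eqref{law} is Lipschitz but not $C^1$, and that the proof uses its corners. The case of a smooth softening law is not settled here.

For the proof, we use the fact that Riemann problems for a piecewise linear flux have piecewise constant solutions, as in the polygonal method of \cite{D72}. A train of pulses of decreasing size travels toward $x=0$ and meets a reflected wave. The collision produces a thin layer with $v>1$, in which waves are slow and the train is stored. A shock then runs through the layer and releases the train toward $x=0$. We choose the pulses so that the released train is a copy of the original one on a smaller scale, with the velocity increased by $2$. The process therefore repeats infinitely often in finite time. The idea of amplifying a train of small waves by repeated crossings of large shocks comes from \cite{BCZ1,BCZZ,BCZ2}. Here the amplified train also rebuilds the large shock at the next scale, with the exact wave speeds.

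Section \ref{s2} contains the definitions and the statements of the results. In Section \ref{s3}, we compute the shock relations and choose the incoming train. One step of the process is constructed in Section \ref{s4}, and the steps are joined in Section \ref{s5}. Two auxiliary facts about admissible solutions are verified in Appendix \ref{sA}.

\section{Notation and Main Results}\label{s2}

Throughout the paper, $\sigma$ is given by \eqref{law}. A \emph{front} is a line segment with speed $\lambda=dx/dt$ which separates two different constant states. We write $[\,\cdot\,]$ for the right value minus the left value. Let $v^0$ be the strain on the side into which the front moves, and let $v^1$ be the strain on the other side. The front is \emph{admissible} if it satisfies the Rankine--Hugoniot conditions
\begin{equation}\label{RH}
\lambda[v]+[w]=0,\qquad \lambda[w]+[\sigma(v)]=0,
\end{equation}
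which force $c\le|\lambda|\le1$, and the Liu--Wendroff condition
\begin{equation}\label{Liu}
\frac{\sigma(v)-\sigma(v^0)}{v-v^0}\le\lambda^2\quad\text{for all $v$ between $v^0$ and $v^1$}.
\end{equation}

We call $(v,w)$ an \emph{admissible solution} in an open set if it is bounded, has bounded variation on bounded subsets, and its derivative is concentrated on countably many admissible fronts. Such a function is a weak solution to \eqref{eq} and satisfies the energy inequality; see Lemma \ref{A1}. An admissible solution of the Cauchy problem on $[0,T)$ is one which is admissible in $(0,T')\times\rr$ for every $T'<T$ and attains the initial data in $L_{1,\mathrm{loc}}$. By a \emph{step function} we mean a function of bounded variation on an interval which is locally constant outside a countable set.

Next, we introduce the coordinates used in the proofs. Set
$$
k=\frac{1-c}{1+c},\qquad \mu=1-k^2=\frac{4c}{(1+c)^2},\qquad \theta=\frac{c^2}2,
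$$
and
$$
a=t+x,\qquad b=t-x,\qquad \xi=a-kb,\qquad \eta=ka-b.
$$
Note that $\xi$ and $\eta$ are positive multiples of $x+ct$ and $x-ct$. We describe states by their Riemann invariants
$$
r=w+\Phi(v),\qquad s=w-\Phi(v),\qquad\text{where}\quad \Phi(v)=\int_0^v\sqrt{\sigma'}.
$$
A state $(r,s)$ is \emph{stiff} if $|r-s|\le2$, and \emph{soft} if $r-s\ge2$. A state with $r-s=2$ is both. We have $w=(r+s)/2$ and
\begin{equation}\label{strain}
v=\frac{r-s}2\quad\text{for stiff states},\qquad v=1+\frac{r-s-2}{2c}\quad\text{for soft states}.
\end{equation}
Admissibility is preserved by translations and dilations of $(t,x)$, and by adding the same constant to $r$ and $s$.

The following assumption is in force from now on.

\begin{assumption}\label{ass}
The constant in \eqref{law} satisfies $0<c\le1/40$.
\end{assumption}

Here is our main result.

\begin{theorem}\label{main}
There exist $T\in(0,4)$ and a step function $\varphi$ on $(0,\infty)$, with $|\varphi|<1$ and $\varphi(x)=0$ for $x>8$, such that the following holds. System \eqref{eq} with the initial data
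\begin{equation}\label{data}
v(0,x)=\varphi(|x|)\sgn x,\qquad w(0,x)=\varphi(|x|)
\end{equation}
has an admissible solution on $[0,T)$ satisfying $|v|\le1+1/(2c)$ and
\begin{equation}\label{rate}
\Big|w(t,x)-\frac{2}{\log(1/\theta)}\log\frac{T}{T-t+|x|}\Big|\le4\quad\text{for}\quad |x|<t<T.
\end{equation}
In particular, $\|w(t,\cdot)\|_{L_\infty(\rr)}\to\infty$ as $t\to T$.
\end{theorem}

The data in Theorem \ref{main} have infinitely many jumps. For data with finitely many jumps, we obtain the failure of a priori estimates in a class where solutions are unique.

\begin{corollary}\label{finite}
Let $T$ and $\varphi$ be as in Theorem \ref{main}. For any integer $N\ge1$, there exists a step function $\varphi_N$ with finitely many jumps, vanishing for $x>8$ and satisfying $|\varphi_N|<1$ and $\TV(\varphi_N)\le\TV(\varphi)$, such that the following holds. System \eqref{eq} with the data \eqref{data}, with $\varphi_N$ in place of $\varphi$, has exactly one admissible solution on $[0,T)$ with finitely many fronts, and
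$$
\|w\|_{L_\infty((0,T)\times\rr)}\ge 2N-2.
$$
\end{corollary}

In the presence of a traction-free end, a concave law with a single corner is enough.

\begin{corollary}\label{half}
Let $\sigma_+(v)=\min\{v,1+c^2(v-1)\}$. The restriction to $x>0$ of the solution in Theorem \ref{main} is an admissible solution to \eqref{eq} with $\sigma_+$ in place of $\sigma$, and it satisfies the boundary condition $\sigma_+(v(t,0))=0$.
\end{corollary}

\begin{remark}
The solution in Theorem \ref{main} satisfies $|w|<1$ for $|x|>t$ and vanishes for $|x|>8$. By \eqref{rate}, it is therefore bounded in $L_q(\rr)$ uniformly in $t<T$ for every finite $q$. This is the type of bound obtained in \cite{D87} for smooth softening laws.
\end{remark}

\section{Fronts and the Incoming Wave}\label{s3}

\subsection{Admissible fronts}
We use two kinds of fronts. The first kind are contact discontinuities.

\begin{lemma}\label{contact}
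Two different stiff states form an admissible front along a line $a=\mathrm{const}$ if they have the same $s$, and along a line $b=\mathrm{const}$ if they have the same $r$. The same holds for two soft states, with $\xi$ and $\eta$ in place of $a$ and $b$.
\end{lemma}

\begin{proof}
In each case, $\sigma$ is affine with slope $\lambda^2$ between the two strains, and $[w]=-\lambda[v]$. This gives \eqref{RH}, and \eqref{Liu} holds with equality.
\end{proof}

The second kind are shocks moving to the right into a soft state. For $0\le h<J$, define
\begin{equation}\label{E}
\omega_J(h)=1-\frac{k^2h}{J},\qquad E_J(h)=\frac{\mu h}{\omega_J(h)}.
\end{equation}
Then $E_J$ is an increasing convex bijection of $[0,J)$ onto itself, and $E_J(h)=JE_1(h/J)$.

\begin{lemma}\label{shock}
Let $0\le h<J\le4$ and $e=E_J(h)$. The stiff state $(2+h,J)$ on the left and the soft state $(2+e,0)$ on the right form an admissible front along any line with $db/da=kh/J$. Along this line,
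\begin{equation}\label{rates}
\frac{d\xi}{da}=\omega_J(h),\qquad \frac{d\eta}{da}=k\Big(1-\frac hJ\Big).
\end{equation}
\end{lemma}

\begin{proof}
The formulas \eqref{rates} follow from the definitions of $\xi$ and $\eta$. The speed of the line is $\lambda=(J-kh)/(J+kh)>0$. Let $Q=J-k^2h$, so that $e=\mu Jh/Q$. Using \eqref{strain} and the identities
$$
\mu=1-k^2,\qquad \mu/c=(1+k)^2,\qquad c\mu=(1-k)^2,
$$
we compute
\begin{align*}
2[v]&=J-h+e/c=(J+kh)^2/Q,\\
-2[w]&=J+h-e=(J+kh)(J-kh)/Q,\\
2[\sigma(v)]&=J-h+ce=(J-kh)^2/Q.
\end{align*}
This proves \eqref{RH}. Moreover, $-1\le v^1<v^0$ and $\sigma$ is concave on $[-1,\infty)$, which gives \eqref{Liu}.
\end{proof}

\subsection{The incoming wave}
We set
\begin{equation}\label{const}
\beta=\frac2{1+\mu},\qquad \rho=2+\beta,\qquad \tau=k+1+\mu,\qquad T_0=\frac{\tau+\theta}{1-\theta}.
\end{equation}
Then $1<\beta<2$ and $3<\rho<4$. A direct computation gives
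\begin{equation}\label{beta}
\omega_2(\beta)=\mu\beta,\qquad E_2(\beta)=1.
\end{equation}
Since $\tau=2+k(1-k)$ and $\mu(1-k)=8c^2/(1+c)^3$, Assumption \ref{ass} implies
\begin{equation}\label{small}
\mu<0.096,\qquad \frac\theta\mu<\frac c7,\qquad 8\theta<\mu(1-k),\qquad 2+c<\tau<T_0<3.
\end{equation}

The heights of the pulses are two orbits of the map
$$
F(\zeta)=E_\rho(2+\zeta),\qquad \zeta\in[-2,1].
$$
Namely, we define $y_1=1$, $z_0=-2$, and
\begin{equation}\label{heights}
y_{j+1}=F(y_j)\quad(j\ge1),\qquad z_{j+1}=F(z_j)\quad(j\ge0).
\end{equation}
The corresponding lengths are defined by $L_1=2$, $D_0=1$, and
\begin{equation}\label{lengths}
\mu L_{j+1}=\theta\,\omega_\rho(2+y_j)L_j,\qquad D_{j+1}=\theta\,\omega_\rho(2+z_j)D_j.
\end{equation}

\begin{lemma}\label{seq}
These sequences are well defined, and there exists $z\in(0,1)$ such that $F(z)=z$,
$$
0=z_1<z_2<\cdots<z<\cdots<y_2<y_1=1,\qquad \sum_{j=1}^\infty(y_j-z_j)<\infty.
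$$
Moreover, $\ell:=\sum_{j=1}^\infty(L_j+D_j)<\tau$.
\end{lemma}

\begin{proof}
The function $F$ is increasing and convex, and $F(-2)=0$. The inequality $F(1)<1$ is equivalent to $\rho(1-3\mu)>3(1-\mu)$. Since $\rho=(4+2\mu)/(1+\mu)$, this reads $3\mu^2+10\mu<1$, which holds by \eqref{small}. Hence $F$ maps $[-2,1]$ into $[0,1)$ and has a fixed point $z\in(0,1)$. By convexity,
$$
0<\frac{F(\zeta)-z}{\zeta-z}\le\frac{F(1)-z}{1-z}<1\quad\text{for}\quad \zeta\in[-2,1]\setminus\{z\}.
$$
Thus $y_j$ decreases and $z_j$ increases to $z$, both at a geometric rate.

Since $0<\omega_\rho\le1$, we have $L_j\le2(c/7)^{j-1}$ and $D_j\le\theta^j$. Therefore, $\ell<2+c<\tau$.
\end{proof}

Let $K_0=(-1,0)$, and let $I_1,K_1,I_2,K_2,\ldots$ be the consecutive open intervals starting at $0$ with lengths $L_1,D_1,L_2,D_2,\ldots$. To each $N\in\{0,1,\ldots,\infty\}$ we associate a partition of $(-1,\infty)$, up to a countable set, as follows.
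\begin{itemize}
\item If $N=\infty$, we use all these intervals together with $K_\infty=(\ell,\infty)$, and we put $y_\infty=z_\infty=z$.
\item If $N<\infty$, we keep the intervals that precede $K_N$, and extend $K_N$ to $+\infty$.
\end{itemize}
On this partition, we define
\begin{equation}\label{R}
R_N=2+y_j\quad\text{on}\quad I_j,\qquad R_N=2+z_j\quad\text{on}\quad K_j.
\end{equation}
By Lemma \ref{seq}, $R_N$ is a step function with values in $[0,3]$. It vanishes on $(-1,0)$, and $R_0\equiv0$. We use the convention $\infty-1=\infty$.

\section{The Solution in One Strip}\label{s4}

It is convenient to start at time $-1$ and to work in $x>0$. Let
$$
\Sigma=\{(t,x):x>0,\ t<T_0,\ -1<b<\tau\}.
$$
In this section, we show that the wave $R_N$ entering $\Sigma$ through the line $b=-1$ leaves through the line $b=\tau$ as a rescaled copy of $2+R_{N-1}$.

\begin{proposition}\label{strip}
For any $N\in\{1,2,\ldots,\infty\}$, there exists an admissible solution $U_N=(r,s)$ in $\Sigma$ with the following properties.
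\begin{enumerate}
\item[(i)] $0\le r\le6$, $0\le s\le4$, and $-\beta\le r-s\le3$.
\item[(ii)] The trace on $x=0$ satisfies $r=s$.
\item[(iii)] The trace on $b=-1$ is stiff and satisfies $r=R_N(a)$.
\item[(iv)] The trace on $b=\tau$ at the point with $a=\tau+\theta(\alpha+1)$ is
$$
(2+R_{N-1}(\alpha),\,2+\beta).
$$
\end{enumerate}
If $N<\infty$, then $U_N$ has finitely many fronts.
\end{proposition}

We fix $N$ and the associated partition. The solution will be soft between two curves $b=\gamma(a)$ and $b=\Gamma(a)$, and stiff elsewhere. For each of these curves, the side on which $b$ is larger is the left side. We construct $\gamma$ in Subsection \ref{s41} and $\Gamma$ in Subsection \ref{s42}, and we prove the proposition in Subsection \ref{s43}.

\subsection{The soft layer}\label{s41}
Let $\gamma$ be the Lipschitz function on $[0,\infty)$ with
$$
\gamma(0)=-1,\qquad \gamma'=k\quad\text{on}\quad I_j,\qquad \gamma'=0\quad\text{on}\quad K_j\qquad(j\ge1).
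$$
Denote the values of $\xi$ and $\eta$ on its graph by $\xi_\gamma(a)$ and $\eta_\gamma(a)$. Then $\xi_\gamma(0)=k$, $\eta_\gamma(0)=1$, and
\begin{equation}\label{gam}
(\xi_\gamma',\eta_\gamma')=(\mu,0)\quad\text{on}\quad I_j,\qquad (\xi_\gamma',\eta_\gamma')=(1,k)\quad\text{on}\quad K_j.
\end{equation}
We define step functions $f$ and $g$ on $\rr$, and $P$ on $(-1,\sup\gamma)$, by
\begin{align*}
f&=2\quad\text{on}\quad(-\infty,k),& f(\xi_\gamma(a))&=R_N(a)\quad\text{for}\quad a>0,\\
g&=0\quad\text{on}\quad(-\infty,1),& g(\eta_\gamma(a))&=z_j\quad\text{for}\quad a\in K_j,\ j\ge1,\\
&& P(\gamma(a))&=y_j\quad\text{for}\quad a\in I_j.
\end{align*}
The function $g$ is nondecreasing with values in $[0,z_N]$, and $P$ is nonincreasing with values in $[z,1]$. By \eqref{gam}, to the right of $\xi=k$ the function $f-2$ takes the successive values
\begin{equation}\label{pattern}
y_1,\ z_1,\ y_2,\ z_2,\ldots\quad\text{on intervals of lengths}\quad \mu L_1,\ D_1,\ \mu L_2,\ D_2,\ldots,
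\end{equation}
ending with the value $z_N$ on a half line.

\begin{lemma}\label{layer}
In $\{a>0,\ b>-1\}$, let
\begin{equation}\label{ahead}
(r,s)=\begin{cases}(R_N(a),P(b))&\text{when}\quad b<\gamma(a),\\
(f(\xi),g(\eta))&\text{when}\quad b>\gamma(a).\end{cases}
\end{equation}
Then $1\le r-s\le2$ when $b<\gamma(a)$, and $2\le r-s\le3$ when $b>\gamma(a)$. All fronts of \eqref{ahead} are admissible.
\end{lemma}

\begin{proof}
{\em Step 1.} Suppose that $b<\gamma(a)$, with $a$ in $I_j$ or $K_j$. Then
$$
1\ge P(b)\ge y_j\ge R_N(a)-2\ge0,
$$
which gives the first assertion.

{\em Step 2.} Suppose that $b>\gamma(a)$. Since $2\le f\le3$ and $g\ge0$, it suffices to show that $g(\eta)\le f(\xi)-2$ when $\eta\ge1$. We use the identity $\eta=k\xi-\mu b$. Together with $b>-1$, it gives $k\xi>1-\mu=k^2$. Hence $\xi=\xi_\gamma(a')$ for some $a'>0$. Since $\xi<\xi_\gamma(a)$, we have $a'<a$, so that $\gamma(a')\le\gamma(a)<b$. The same identity now yields $\eta<\eta_\gamma(a')$. If $a'$ is in $I_j$ or $K_j$, it follows that
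$$
g(\eta)\le z_j\le R_N(a')-2=f(\xi)-2.
$$

{\em Step 3.} By Steps 1 and 2 and Lemma \ref{contact}, the fronts away from the graph of $\gamma$ are admissible. Over $I_j$, the graph lies on a line $\eta=\mathrm{const}$. The right trace is $(2+y_j,y_j)$, which is soft, and the left trace is a soft state with the same $r$. Over $K_j$, the graph lies on a line $b=\mathrm{const}$. The right and left traces are $(2+z_j,y_j)$ and $(2+z_j,z_j)$, which are stiff. In both cases, Lemma \ref{contact} applies whenever the traces differ.
\end{proof}

\subsection{The shock}\label{s42}
We now send a shock through the layer and identify the wave that it releases. Let
$$
J(a)=2\quad\text{for}\quad 0<a<\tau,\qquad J(a)=\rho\quad\text{for}\quad a>\tau,
$$
and define $H$ on $(0,\tau+8\theta)$ by
\begin{equation}\label{H}
H(a)=\begin{cases}0&\text{when}\quad 0<a<k,\\
\beta&\text{when}\quad k<a<\tau,\\
R_{N-1}(\alpha)&\text{when}\quad a=\tau+\theta(\alpha+1),\ -1<\alpha<7.\end{cases}
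\end{equation}

\begin{lemma}\label{read}
There exist an extension of $H$ to a step function on $(0,\infty)$ with $0\le H<J$, and a nondecreasing Lipschitz function $\Gamma$ on $[0,\infty)$ whose derivative is a step function, such that the following hold.
\begin{enumerate}
\item[(a)] $\gamma(a)<\Gamma(a)<a$ for $a>0$.
\item[(b)] $0\le\Gamma<k$ on $[0,\tau)$, $\Gamma(\tau)=k$, and $\Gamma(\tau+8\theta)<\tau$.
\item[(c)] Along $b=\Gamma(a)$, the left state $(2+H(a),J(a))$ and the right state $(f(\xi),g(\eta))$ form admissible fronts.
\end{enumerate}
If $N<\infty$, then $H$ and $\Gamma'$ have finitely many jumps.
\end{lemma}

\begin{proof}
On $[0,\tau+8\theta]$, we define $\Gamma$ by $\Gamma(0)=0$ and $\Gamma'=kH/J$. Note that $0\le H<J$ there, because $\beta<2$ and $R_{N-1}\le3<\rho$. Denote the values of $\xi$ and $\eta$ on the graph by $\xi_\Gamma$ and $\eta_\Gamma$. By \eqref{rates}, both are increasing.

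{\em Step 1.} We have $\Gamma=0$ on $[0,k]$. Since $\tau-k=2/\beta$,
$$
\Gamma(\tau)=\frac{k\beta}2\cdot\frac2\beta=k.
$$
Also, $\Gamma(\tau+8\theta)\le k+8\theta<\tau$. This proves (b). Furthermore,
$$
\eta_\Gamma(\tau)=k\tau-k=k^2+k\mu=1-\mu(1-k).
$$
Since $\eta_\Gamma'\le1$, it follows from \eqref{small} that
\begin{equation}\label{eta}
\eta_\Gamma<1\quad\text{on}\quad[0,\tau+8\theta].
\end{equation}
In particular, $g(\eta_\Gamma)=0$ on this interval. As $\eta_\gamma\ge1$, we also get $\Gamma>\gamma$ there.

{\em Step 2.} We claim that, outside a countable set,
\begin{equation}\label{match}
f(\xi_\Gamma(a))=2+E_{J(a)}(H(a))\quad\text{for}\quad 0<a<\tau+8\theta.
\end{equation}
On $(0,k)$, we have $\xi_\Gamma(a)=a$, and both sides equal $2$. On $(k,\tau)$, by \eqref{rates} and \eqref{beta}, $\xi_\Gamma$ increases from $k$ by the amount $\mu\beta\cdot2/\beta=\mu L_1$. Thus it runs exactly through the first interval in \eqref{pattern}, where $f-2=1=E_2(\beta)$.

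After $a=\tau$, the function $H$ takes the successive values
$$
2+z_0,\ 2+y_1,\ 2+z_1,\ldots\quad\text{on intervals of lengths}\quad \theta D_0,\ \theta L_1,\ \theta D_1,\ldots.
$$
By \eqref{rates} and \eqref{lengths}, the increments of $\xi_\Gamma$ over these intervals are $D_1,\mu L_2,D_2,\ldots$. By \eqref{heights}, the corresponding values of $E_\rho(H)$ are $z_1,y_2,z_2,\ldots$. These are the remaining lengths and values in \eqref{pattern}. Since $\ell<7$, the last interval, on which $H=2+z_{N-1}$, starts before $a=\tau+8\theta$. On it, $\xi_\Gamma$ lies in the final half line of \eqref{pattern}, and $E_\rho(H)=z_N$. This proves \eqref{match}.

By \eqref{eta}, \eqref{match}, and Lemma \ref{shock}, property (c) holds for $a<\tau+8\theta$.

{\em Step 3.} It remains to continue the curve beyond $a=\tau+8\theta$. As long as $\xi_\Gamma$ increases, we have $f(\xi_\Gamma)=2+z_N$, so the right state depends only on $\eta$. Set
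$$
\widetilde J(\eta)=\rho-g(\eta),\qquad \widetilde h(\eta)=E_{\widetilde J(\eta)}^{-1}\big(z_N-g(\eta)\big).
$$
Since $0\le(z_N-g)/(\rho-g)\le1/3$, we have $0\le\widetilde h/\widetilde J\le E_1^{-1}(1/3)<1$. Thus the right-hand side of
$$
\frac{d\eta_\Gamma}{da}=k\Big(1-\frac{\widetilde h(\eta_\Gamma)}{\widetilde J(\eta_\Gamma)}\Big)
$$
is a step function of $\eta_\Gamma$ lying between two positive constants. Separating variables, we extend $\eta_\Gamma$ to $[\tau+8\theta,\infty)$ as an increasing bi-Lipschitz function. On this interval, we put
$$
\Gamma(a)=ka-\eta_\Gamma(a),\qquad H(a)=(g+\widetilde h)(\eta_\Gamma(a)).
$$
Then $0\le H<\rho$ and $\Gamma'=k\widetilde h/\widetilde J\in[0,k)$, so $\xi_\Gamma$ does increase. After subtracting $g$ from $r$ and $s$, the two states in (c) become $(2+\widetilde h,\widetilde J)$ and $(2+z_N-g,0)$. Hence (c) follows from Lemma \ref{shock}.

Finally, $\gamma$ is constant on $[\ell,\infty)$, where $\ell<\tau$, and $\Gamma$ is nondecreasing. The inequality $\Gamma>\gamma$ from Step 1 therefore persists for all $a$. Since $\Gamma(a)\le ka$, we obtain (a). When $N<\infty$, the functions $R_{N-1}$ and $g$ have finitely many jumps, and so do $H$ and $\Gamma'$.
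\end{proof}

\subsection{Proof of Proposition \ref{strip}}\label{s43}
In $\Sigma$, we define
\begin{equation}\label{U}
U_N=\begin{cases}
(0,0)&\text{when}\quad a<0,\\
(R_N(a),P(b))&\text{when}\quad a>0,\ b<\gamma(a),\\
(f(\xi),g(\eta))&\text{when}\quad a>0,\ \gamma(a)<b<\Gamma(a),\\
(2+H(a),2+H(b))&\text{when}\quad a>0,\ b>\Gamma(a).
\end{cases}
\end{equation}
In each of the four regions, $r$ and $s$ are step functions of linear forms in $(t,x)$. The regions are separated by Lipschitz curves, each of which is a countable union of segments up to a countable set. Hence $U_N$ has bounded variation, and its derivative is concentrated on countably many fronts. Their number is finite if $N<\infty$.

We first check that the states in the fourth region are stiff. There $0<b<\tau$, and we distinguish two cases.

{\em Case 1.} $0<b<k$. Then $s=2$. Since $\Gamma(a)<k$, Lemma \ref{read}(b) gives $a<\tau$. Thus $r-s\in\{0,\beta\}$.

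{\em Case 2.} $k<b<\tau$. Then $s=\rho$ and $2\le r<2+\rho$. Thus $-\beta\le r-s<2$.

Consequently, the fronts inside the fourth region are admissible by Lemma \ref{contact}. The fronts in the second and third regions, and those on $b=\gamma(a)$, are admissible by Lemma \ref{layer}. By Lemma \ref{read}(b), the left trace of $s$ on $b=\Gamma(a)$ is $2$ for $a<\tau$ and $\rho$ for $a>\tau$. It therefore equals $J(a)$, and Lemma \ref{read}(c) applies to this curve. The only remaining interface is the segment $a=0$, $-1<b<0$. On it $\xi<k$ and $\eta<1$, so it separates the stiff states $(0,0)$ and $(2,0)$, and Lemma \ref{contact} applies again. Thus $U_N$ is an admissible solution.

Property (i) follows from Lemma \ref{layer} and the two cases above. The line $x=0$, that is, $a=b$, borders only the first and fourth regions, which gives (ii). The trace on $b=-1$ is $(0,0)$ for $a<0$ and $(R_N(a),1)$ for $a>0$, which gives (iii). Finally, on the part of the line $b=\tau$ with $x>0$ and $t<T_0$, we have
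$$
\tau<a<2T_0-\tau=\tau+2\theta(T_0+1)<\tau+8\theta.
$$
By Lemma \ref{read}(b), this segment borders the fourth region. Therefore, (iv) follows from \eqref{H}. \qed

\section{Proofs of Theorem \ref{main} and Corollaries \ref{finite} and \ref{half}}\label{s5}

Let
$$
\Omega=\{(t,x):x>0,\ t<T_0,\ b>-1\},\qquad S(t,x)=(\tau+\theta(t+1),\theta x).
$$
The map $S$ is the dilation with ratio $\theta$ centered at $(T_0,0)$. It acts on each of $a$ and $b$ by $\alpha\mapsto\tau+\theta(\alpha+1)$, and so it sends the line $b=-1$ to the line $b=\tau$. Consequently,
\begin{equation}\label{tile}
S^n\Sigma=\Big\{(t,x)\in\Omega:\ \theta^{n+1}<\frac{T_0-t+x}{T_0+1}<\theta^n\Big\},\qquad n=0,1,\ldots.
\end{equation}
These sets cover $\Omega$ up to the segments between them.

\begin{proof}[Proof of Theorem \ref{main}]
We carry out Steps 1 and 2 for every $N\in\{1,2,\ldots,\infty\}$.

{\em Step 1.} We define a function $(r,s)$ on $(-1,T_0)\times(0,\infty)$. For $b<-1$, let
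\begin{equation}\label{outer}
(r,s)=(R_N(a),\beta)\quad\text{when}\quad a<7,\qquad (r,s)=(\beta,\beta)\quad\text{when}\quad a>7.
\end{equation}
In $\Omega$, let
\begin{equation}\label{glue}
(r,s)=U_{N-n}\circ S^{-n}+(2n,2n)\quad\text{in}\quad S^n\Sigma,\qquad 0\le n<N.
\end{equation}
If $N<\infty$, we also set $(r,s)=(2N,2N)$ in $S^N\Omega$.

Since $0\le R_N\le3$ and $1<\beta<2$, the states in \eqref{outer} satisfy $-\beta\le r-s<2$. Their fronts are admissible by Lemma \ref{contact}. The fronts inside each $S^n\Sigma$ are admissible by Proposition \ref{strip}.

It remains to consider the image under $S^n$ of the segment $b=-1$, $-1<a<2T_0+1$, for each integer $n\le N$. Note that $2T_0+1<7$. At the image of the point with $a=\alpha$, the right trace is the stiff state
$$
(R_{N-n}(\alpha),\beta)+(2n,2n).
$$
This follows from \eqref{outer} if $n=0$, and from Proposition \ref{strip}(iv) if $n\ge1$. The left trace is a stiff state with the same $r$. This follows from Proposition \ref{strip}(iii) if $n<N$, and from $R_0\equiv0$ if $n=N$. By Lemma \ref{contact}, these fronts are admissible as well.

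For any $T'<T_0$, only finitely many of the sets $S^n\Sigma$ meet $\{t<T'\}$. Hence we have an admissible solution in $(-1,T')\times(0,\infty)$.

{\em Step 2.} We extend $v$ as an odd function of $x$, and $w$ as an even function. Since $\sigma$ is odd, the reflected fronts are admissible. By Proposition \ref{strip}(ii), the trace of $v$ on $x=0$ vanishes, so no jump is created there. We then subtract $\beta$ from $w$, translate time by $1$, and put $T=T_0+1<4$. By \eqref{outer}, the result is an admissible solution on $[0,T)$ whose initial data have the form \eqref{data}, with the profile
\begin{equation}\label{phi}
\varphi_N(x)=\frac{R_N(x-1)-\beta}2\quad\text{for}\quad 0<x<8,\qquad \varphi_N(x)=0\quad\text{for}\quad x>8.
\end{equation}
This is a step function with $|\varphi_N|<1$. By Proposition \ref{strip}(i), \eqref{outer}, and \eqref{strain},
\begin{equation}\label{vb}
-1<-\frac\beta2\le v\le1+\frac1{2c}\quad\text{for}\quad x>0.
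\end{equation}

{\em Step 3.} Now let $N=\infty$ and $\varphi=\varphi_\infty$. Consider a point with $|x|<t<T$ which corresponds to $S^n\Sigma$ or to its reflection. By \eqref{glue} and Proposition \ref{strip}(i),
$$
2n-2\le2n-\beta\le w(t,x)\le2n+5-\beta\le2n+4.
$$
On the other hand, \eqref{tile} gives
$$
2n<\frac2{\log(1/\theta)}\log\frac T{T-t+|x|}<2n+2.
$$
These two estimates imply \eqref{rate}, where on the fronts $w$ is understood as either one-sided limit. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
We use the solution from Steps 1 and 2 above with $N<\infty$. It has finitely many fronts, and $w=2N-\beta>2N-2$ on the open set corresponding to $S^N\Omega$. The successive values of $\varphi_N$ in \eqref{phi} form a subsequence of those of $\varphi$, so $\TV(\varphi_N)\le\TV(\varphi)$. Uniqueness follows from Lemma \ref{A2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
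By \eqref{vb}, we have $v>-1$ for $x>0$, and $\sigma_+=\sigma$ on $[-1,\infty)$. The boundary condition holds because the trace of $v$ on $x=0$ is zero.
\end{proof}

\appendix
\section{}\label{sA}

We include the proofs of two standard facts, since they are usually stated for smooth $\sigma$. Compare \cite{Wendroff,Liu,Dbook}.

\begin{lemma}\label{A1}
Let $W(v)=\int_0^v\sigma$. An admissible solution satisfies \eqref{eq} and
$$
\big(w^2/2+W(v)\big)_t-\big(w\sigma(v)\big)_x\le0
$$
in the sense of distributions.
\end{lemma}

\begin{proof}
The derivative of a Lipschitz function of $(v,w)$ is again a measure concentrated on the fronts. Hence \eqref{eq} follows from \eqref{RH}. By \eqref{RH}, the density of the energy production on a front, per unit time, is
$$
-\lambda\big[w^2/2+W(v)\big]-[w\sigma(v)]
=-|\lambda|\int_{v^1}^{v^0}\big(\sigma(v)-\sigma(v^0)-\lambda^2(v-v^0)\big)\,dv.
$$
By \eqref{Liu}, the integrand is nonnegative if $v^1<v^0$ and nonpositive if $v^1>v^0$. The density is therefore nonpositive.
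\end{proof}

\begin{lemma}\label{A2}
Two admissible solutions on $[0,T)$ with finitely many fronts and the same initial data coincide.
\end{lemma}

\begin{proof}
Both solutions are continuous in $t$ with values in $L_{1,\mathrm{loc}}$. For a short time after any given time, each consists of finitely many centered fans of fronts. It therefore suffices to show that a fan is determined by its outer states $(v_L,w_L)$ and $(v_R,w_R)$.

Let $(v_M,w_M)$ be the state between the left-moving and the right-moving fronts of the fan. Let $\lambda_1>\cdots>\lambda_n>0$ be the speeds of the latter, and let $v_R=v_0,v_1,\ldots,v_n=v_M$ be the strains which they separate.

We claim that this sequence is monotone. Suppose that $v_{i-1}$ and $v_{i+1}$ lie on the same side of $v_i$. If $v_{i-1}$ lies between $v_i$ and $v_{i+1}$, then \eqref{Liu} for the front $i+1$ gives $\lambda_i^2\le\lambda_{i+1}^2$. Otherwise, $\lambda_i^2$ is a weighted mean of $\lambda_{i+1}^2$ and the slope of the chord from $v_{i-1}$ to $v_{i+1}$. That slope is at most $\lambda_i^2$ by \eqref{Liu} for the front $i$, so again $\lambda_i^2\le\lambda_{i+1}^2$. Both cases contradict $\lambda_i>\lambda_{i+1}$.

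If $v_M>v_R$, it follows from \eqref{Liu} that the polygon with vertices $(v_i,\sigma(v_i))$ is the least concave majorant $\widehat\sigma$ of $\sigma$ on $[v_R,v_M]$. By \eqref{RH},
$$
w_R-w_M=\int_{v_R}^{v_M}\sqrt{\widehat\sigma'(v)}\,dv=:\Psi(v_M;v_R).
$$
For almost every $v\in(v_R,v_M)$,
$$
\widehat\sigma'(v)=\inf_{v_R\le u<v}\ \sup_{v<u'\le v_M}\frac{\sigma(u')-\sigma(u)}{u'-u}.
$$
This is at least $c^2$ and is nondecreasing in $v_M$. Since $\sigma$ is odd, the case $v_M<v_R$ is the same, with $\Psi(v_M;v_R)=-\Psi(-v_M;-v_R)$. Setting $\Psi(v_R;v_R)=0$, we see that $\Psi(\,\cdot\,;v_R)$ is strictly increasing on $\rr$. Similarly, $w_M-w_L=\Psi(v_M;v_L)$. Therefore, the equation
$$
w_R-w_L=\Psi(v_M;v_L)+\Psi(v_M;v_R)
$$
determines $v_M$, and with it the whole fan.
\end{proof}

\end{document}
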